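\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\cre}{\mathrm{cr}}
\newcommand{\Lo}{\mathcal L}
\newcommand{\Oi}{\Omega^\infty}
\newcommand{\Si}{\Sigma^\infty}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Binary expansions and a ``Serre theorem''\\ for cohomology operations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the mod $2$ cohomology of a space, a Steenrod operation can send a class of degree $j$ to a non-zero class of degree $c$ only if the binary expansion of $c$ contains at most $j$ ones. We extend this consequence of Serre's theorem to operations of any order, stable or not, defined on any connected Postnikov-truncated spectrum. The order enters the bound only through its logarithm. The proof combines the connectivity of the dual Brown--Gitler spectra with a vanishing theorem for extensions of $\Gamma$-modules.

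As a consequence, Massey's theorem on the normal Stiefel--Whitney classes of a manifold has an analogue, with a logarithmic correction, in every homology theory with finitely many non-zero coefficient groups.
\end{abstract}

\tableofcontents

\section{Introduction}

Primary cohomology operations are completely described by Serre's computation of $H^*K(\Z/2,j)$ \cite{Ser53}. Operations of higher order have no such description. Their universal examples are Postnikov towers, and even for an infinite loop space $\Oi F$ the cohomology involves differentials that are not determined by the Steenrod module $H^*F$ \cite{KM13}. Vanishing theorems valid in all orders are accordingly rare. The main one is that of Brown and Gitler \cite{BG73}, which has variants over a few other spectra \cite{GJM86}. These results concern particular towers, built from explicit resolutions.

We start here from a numerical consequence of Serre's computation. Let $\alpha(c)$ be the number of ones in the binary expansion of $c$. If a product of $r$ Steenrod operations on a class of degree $j$ is non-zero and has degree $c$, then
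\begin{equation}\tag{\bf S}\label{S}
\alpha(c)\le rj .
\end{equation}
This inequality underlies Massey's theorem that the normal Stiefel--Whitney classes of a closed $n$-manifold vanish above degree $n-\alpha(n)$ \cite{Mas60}, and Wood's proof of the Peterson conjecture \cite{Woo89}. For $r=1$ it says that the Brown--Gitler module $J(c)$ is zero below degree $\alpha(c)$. Thus the module $J(2^n-1)$, which ends the injective resolution of Nguyen Dang Ho Hai, Schwartz and Tran Ngoc Nam \cite{HST}, begins in degree $n$. We show that this connectivity governs operations of every order.

All spectra are $2$-local, and $H=H\F$. Homology is taken mod $2$. A spectrum $F$ is \emph{$j$-truncated} if $\pi_kF=0$ for $k>j$, and \emph{connected} if $\pi_kF=0$ for $k\le0$. A spectrum $G$ has \emph{order $\le\ell$, with degrees in $C\subset\Z$}, if there is a tower
$$G=G_\ell\to G_{\ell-1}\to\cdots\to G_0=0$$
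in which each fibre has the form $\prod_{c\in C}\Sigma^cHW_c$, the $W_c$ being $\F$-vector spaces. No condition is put on the $k$-invariants.

An \emph{operation} is a pointed map $\Oi F\to\Oi G$. It has \emph{weight $\le r$} if its adjoint factors through $\Si\Oi F\to P_r(F)$, the $r$-th stage of the Taylor tower of $\Si\Oi$ \cite{Goo03}. As $P_1(F)=F$, the operations of weight $\le1$ are the stable ones. A product of $r$ stable classes has weight $\le r$. If $F$ is connected and $C$ is bounded, then every operation has finite weight, because the tower converges.

\begin{theorem}\label{T1}
Let $F$ be a connected $j$-truncated spectrum. Let $G$ have order $\le\ell$, with degrees in a set $C$ of positive integers. Suppose that
$$\alpha(c)>rj+\log_2\ell\qquad\text{for all }c\in C.$$
Then every operation $\Oi F\to\Oi G$ of weight $\le r$ is null-homotopic.
\end{theorem}

For $F=\Sigma^jH$ and $\ell=1$ this gives (\ref{S}). The correction term cannot be omitted: Adams' decomposition of $\Sq^{16}$ shows that the bound is the best possible for $\ell\le3$, whatever $j$ and $r$ are.

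The theorem rests on an algebraic statement. Let $\Gamma$ be the category of finite pointed sets. For a connected graded commutative algebra $A$, let $\Lo(A)$ be the Loday functor $S_+\mapsto A^{\otimes S}$, and let $\Lo(A)_d$ be its part of degree $d$.

\begin{theorem}\label{T2}
Let $A$ be a connected graded commutative Hopf algebra over $\F$, generated as an algebra in degrees $g$ with $\alpha(g)\le j$. Let $N$ be a $\Gamma$-module that is polynomial of degree $\le r$. If $\alpha(d)>rj$, then
$$\Ext^s_\Gamma(\Lo(A)_d,N)=0\qquad\text{for all }s\ge0 .$$
\end{theorem}

By \cite{BG73}, every class in $H_n(Y)$, for $Y$ a space, is carried by a spectrum of dimension $n-\alpha(n)$ mapping to $H$. We obtain the following extension of this dimension bound.

\begin{theorem}\label{T3}
Let $E$ be a CW spectrum whose homotopy groups vanish outside $[0,i]$, and let $n\ge1$. Put
$$\lambda=\big\lfloor\log_2\alpha(n)+2\log_2(i+1)\big\rfloor .$$
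If $E$ has order $\le\ell$ with degrees in $[0,i]$, one may take $\lambda=\lfloor\log_2(i+\ell)\rfloor$ instead. Let $E'$ be the skeleton of $E$ of dimension $n-\alpha(n)+\lambda$.
\begin{enumerate}
\item For every pointed space $Y$, the map $E'_n(Y)\to E_n(Y)$ is surjective.
\item Let $M$ be a closed $n$-manifold or a finite Poincar\'e complex of dimension $n$. Let $M^\nu$ be the Thom spectrum of its normal fibration, with Thom class in degree $0$. Then every map $M^\nu\to E$ factors through $E'$ up to homotopy.
\end{enumerate}
\end{theorem}

For $E=H$ one has $\lambda=0$, and part 2 contains Massey's theorem. A term of size $\log_2(i+1)$ is necessary.

The tools have the following origins. The use of $\Gamma$-modules to pass from $H_*\Oi F$ to $H_*F$ comes from Segal's theory \cite{Seg74} and from Pirashvili \cite{Pir00}; see also \cite{Ric02,Kal14}. The $\Gamma$-homology of polynomial algebras is computed in \cite{RR04}. The idea of splitting a functor along the binary expansion of its degree, and then applying Pirashvili's vanishing lemma, is used by Franjou, Lannes and Schwartz \cite{FLS94}. What we add is that all the rows $d$ with $\alpha(d)>rj$ are acyclic for every truncated spectrum, and that an operation of order $\ell$ involves only $\ell$ consecutive rows for each of its degrees.

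The results have two limitations. We do not know whether $\log_2\ell$ is optimal for $\ell\ge4$. The method also does not treat twisted coefficients, so it does not settle the conjecture that every closed $n$-manifold embeds in $\mathbb R^{2n-\alpha(n)+1}$.

Section \ref{recall} recalls the facts needed about Brown--Gitler spectra and polynomial functors. Section \ref{filtration} proves Theorem \ref{T1} assuming Theorem \ref{T2}, which is proved in Section \ref{loday}. Section \ref{homological} passes to arbitrary coefficients. Section \ref{homotopical} proves Theorem \ref{T3}. The examples showing optimality are in the appendix.

\section{Brown--Gitler spectra and polynomial functors}\label{recall}

\subsection{The dual Brown--Gitler spectra}

By Miller \cite{Mil84}, $J(d)$ has a basis consisting of the monomials $t_0^{a_0}t_1^{a_1}\cdots$ with $\sum a_k2^k=d$. Such a monomial has degree $\sum a_k\ge\alpha(d)$. The dual Brown--Gitler spectrum $T(d)$ is a finite spectrum with $H^*T(d)\cong J(d)$. It can therefore be built from cells of dimension $\ge\alpha(d)$.

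For a connected bicommutative Hopf algebra $A$, write $QA$ for the indecomposables and $D_*A$ for the graded Dieudonn\'e module. Then $QA$ is the cokernel of the Frobenius of $D_*A$.

\begin{theorem}[Goerss--Lannes--Morel \cite{GLM93}, Goerss \cite{Goe99}]
For a connected spectrum $F$ and $d\ge1$ there is a natural surjection
$$[T(d),F]\to D_dH_*\Oi F .$$
It is bijective when $d$ is even.
\end{theorem}

If $F$ is $j$-truncated and $\alpha(d)>j$, the source is zero. This gives:

\begin{corollary}\label{generators}
If $F$ is connected and $j$-truncated, then the Pontryagin algebra $H_*\Oi F$ is generated in degrees $g$ with $\alpha(g)\le j$.
\end{corollary}

We shall also use the following remark on binary expansions.

\begin{lemma}\label{digits}
Let $w\ge0$ and $0\le m<N$ be integers. If $\alpha(n)>w+\log_2N$, then $n-m>0$ and $\alpha(n-m)>w$.
\end{lemma}

\begin{proof}
One has $2^{\alpha(k)}\le k+1$ for all $k\ge0$. Hence $n\ge N>m$ and $\alpha(m)\le\log_2N$. It remains to use $\alpha(n)\le\alpha(n-m)+\alpha(m)$.
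\end{proof}

\subsection{$\Gamma$-modules}

A \emph{$\Gamma$-module} is a covariant functor from $\Gamma$ to $\F$-vector spaces. It is \emph{reduced} if it vanishes on the one-point set. Put $U(S_+)=\F[S]$. There are decompositions
\begin{equation}\label{split}
\F[\Gamma(S_+,-)]\cong(\F\oplus U)^{\otimes S}\cong\bigoplus_{T\subset S}U^{\otimes T}.
\end{equation}
So the functors $U^{\otimes m}$, $m\ge0$, form a set of projective generators. The space $\cre_mN=\Hom_\Gamma(U^{\otimes m},N)$ is the $m$-th cross-effect of $N$. One says that $N$ is \emph{polynomial of degree $\le r$} if $\cre_mN=0$ for $m>r$.

\begin{lemma}[Pirashvili]\label{pira}
Let $N_1,\dots,N_m$ be reduced $\Gamma$-modules, and let $N$ be polynomial of degree $<m$. Then $\Ext^*_\Gamma(N_1\otimes\cdots\otimes N_m,N)=0$.
\end{lemma}

\begin{proof}
Each $N_k$ has a resolution by sums of functors $U^{\otimes a}$ with $a\ge1$. The tensor product of these resolutions is a projective resolution by sums of functors $U^{\otimes a}$ with $a\ge m$. These have no non-zero map to $N$.
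\end{proof}

\subsection{Polynomial functors with values in spectra}

We work in the stable $\infty$-category of functors from $\Gamma$ to spectra. Put $\mathbf U(S_+)=\Si S_+$. The analogue of (\ref{split}) holds for $\mathbf U$. Define $\cre_m\Phi$ to be the spectrum of maps $\mathbf U^{\wedge m}\to\Phi$. Then
\begin{equation}\label{values}
\Phi(S_+)\simeq\bigvee_{T\subset S}\cre_{|T|}\Phi ,
\end{equation}
and $\cre_m\Phi$ is the total cofibre of the cube $T\mapsto\Phi(T_+)$, $T\subset\{1,\dots,m\}$.

Let $\mathcal P_r$ be the full subcategory of functors with $\cre_m\Phi=0$ for $m>r$. It is presentable and closed under limits and colimits. It contains $\mathbf U^{\wedge m}$ for $m\le r$. It also contains $S_+\mapsto P_r(S_+\wedge F)$, since $P_r$ is $r$-excisive and the cubes $T\mapsto T_+\wedge F$ are strongly cocartesian.

Write $1_+$ for the pointed set with two elements.

\begin{lemma}\label{adjoint}
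Evaluation at $1_+$, from $\mathcal P_r$ to spectra, has a right adjoint $R$. If $W$ is an $\F$-vector space, then $R(HW)\simeq HN$ for a $\Gamma$-module $N$ that is polynomial of degree $\le r$.
\end{lemma}

\begin{proof}
Evaluation preserves colimits, so $R$ exists. For $m\le r$, the functor $\mathbf U^{\wedge m}$ lies in $\mathcal P_r$ and its value at $1_+$ is the sphere spectrum. By adjunction, $\cre_mRG\simeq G$.

By (\ref{values}), each value of $R(HW)$ is then a finite wedge of copies of $HW$. Hence $R(HW)\simeq HN$ with $N=\pi_0R(HW)$. Finally, $\cre_mN=\pi_0\cre_mR(HW)$ vanishes for $m>r$.
\end{proof}

\section{Construction of the filtration and of the null-homotopy}\label{filtration}

In this section we prove Theorem \ref{T1}, granting Theorem \ref{T2}.

\subsection{Construction of the filtration}

Let $K$ be a functor from $\Gamma$ to spectra. Put $K^0=K$. Define fibre sequences
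$$K^{t+1}\to B^t\to K^t,\qquad B^t=\bigvee_{S_+}\Gamma(S_+,-)_+\wedge K^t(S_+),$$
where $S_+$ runs over a skeleton of $\Gamma$ and the second map is evaluation. This map has a section at each object. Hence, for every $d$, the complex
$$\cdots\to H_dB^1\to H_dB^0\to H_dK\to0$$
is a projective resolution of the $\Gamma$-module $H_dK$. By the Yoneda lemma, passing to homology gives a bijection
\begin{equation}\label{yoneda}
[\Sigma^tB^t,\Sigma^cHN]\cong\Hom_\Gamma(H_{c-t}B^t,N).
\end{equation}

Let $K_s$ be the fibre of the composite $K\to\Sigma K^1\to\cdots\to\Sigma^{s+1}K^{s+1}$. We obtain a sequence
$$0=K_{-1}\to K_0\to K_1\to\cdots\to K,\qquad K_0=B^0,\quad K_t/K_{t-1}\simeq\Sigma^tB^t .$$
The connecting maps between consecutive quotients induce the differentials of the resolutions above.

\begin{lemma}\label{ghost}
Suppose that $\Ext^t_\Gamma(H_{c-t}K,N)=0$ for $0\le t\le s$. Then every map $u\colon K_{s+1}\to\Sigma^cHN$ is null on $K_s$.
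\end{lemma}

\begin{proof}
Let $0\le t\le s$, and suppose that $u$ is null on $K_{t-1}$. Choose a factorization $\bar u\colon K_{s+1}/K_{t-1}\to\Sigma^cHN$. By (\ref{yoneda}), its restriction to $K_t/K_{t-1}$ is an element
$$z\in\Hom_\Gamma(H_{c-t}B^t,N).$$
This restriction extends over $K_{t+1}/K_{t-1}$, so $z$ is a cocycle.

If $t=0$, the hypothesis gives $z=0$. If $t>0$, it says that $z$ is the coboundary of a map $v\colon\Sigma^tB^{t-1}\to\Sigma^cHN$. In that case, subtract from $\bar u$ the composite
$$K_{s+1}/K_{t-1}\to\Sigma K_{t-1}\to\Sigma^tB^{t-1}\xrightarrow{v}\Sigma^cHN .$$
This does not change $u$, and it replaces $z$ by $0$. In both cases $u$ is null on $K_t$. The lemma follows by induction on $t$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We prove a more precise statement. Theorem \ref{T1} follows from it by Lemma \ref{digits}, with $w=rj$ and $N=\ell$.

\begin{proposition}\label{precise}
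Let $F$ be connected and $j$-truncated. Let $G$ have order $\le\ell$ with degrees in $C$. Suppose that
$$c-t>0\quad\text{and}\quad\alpha(c-t)>rj\qquad\text{for all }c\in C\text{ and }0\le t<\ell .$$
Then every operation $\Oi F\to\Oi G$ of weight $\le r$ is null-homotopic.
\end{proposition}

\begin{proof}
Put
$$K(S_+)=\Si\Oi(S_+\wedge F),\qquad\Phi(S_+)=P_r(S_+\wedge F),\qquad A=H_*\Oi F .$$
The space $\Oi(S_+\wedge F)$ is the product $(\Oi F)^S$. The K\"unneth theorem therefore gives $H_dK\cong\Lo(A)_d$ for $d>0$. By Corollary \ref{generators} and Theorem \ref{T2},
\begin{equation}\label{rows}
\Ext^t_\Gamma(H_{c-t}K,N)=0\qquad(c\in C,\ 0\le t<\ell)
\end{equation}
for every $N$ that is polynomial of degree $\le r$.

The adjoint of the operation is a composite $K(1_+)\to\Phi(1_+)\to G$. Since $\Phi$ lies in $\mathcal P_r$, the second map corresponds to a map $\Phi\to RG$. We obtain $u\colon K\to RG$, and the adjoint of the operation is $u(1_+)$ followed by the counit $RG(1_+)\to G$. It suffices to show that $u(1_+)$ is null.

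The functor $R$ preserves fibre sequences and products. By Lemma \ref{adjoint}, $RG$ has a tower of length $\ell$ whose fibres are products of functors $\Sigma^cHN$, with $c\in C$ and $N$ polynomial of degree $\le r$. Let $\Psi_m$ be the fibre of $RG\to RG_m$. Thus $\Psi_0=RG$ and $\Psi_\ell=0$, and each $\Psi_m/\Psi_{m+1}$ is such a product.

We claim that the restriction of $u$ to $K_{\ell-m}$ lifts to $\Psi_m$. This is clear for $m=0$. Given a lift for some $m<\ell$, Lemma \ref{ghost} and (\ref{rows}) show that
$$K_{\ell-m-1}\to K_{\ell-m}\to\Psi_m\to\Psi_m/\Psi_{m+1}$$
is null on each factor of the target. Hence it is null, and we obtain a lift $K_{\ell-m-1}\to\Psi_{m+1}$.

Taking $m=\ell$ shows that $u$ is null on $K_0=B^0$. As $B^0(1_+)\to K(1_+)$ has a section, $u(1_+)$ is null.
\end{proof}

\section{A decomposition of the Loday functor}\label{loday}

We now prove Theorem \ref{T2}. Recall that a pointed map acts on $\Lo(A)$ by multiplying the factors in each fibre and applying the augmentation to those sent to the base point.

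\subsection{Reduction to exterior algebras}

\begin{proposition}\label{exterior}
Let $A$ be as in Theorem \ref{T2}. There is a graded vector space $P$, concentrated in degrees $g>0$ with $\alpha(g)\le j$, with the following property. For every $d$, the $\Gamma$-module $\Lo(A)_d$ has a finite filtration whose associated graded module is $\Lambda^*(P\otimes U)_d$.
\end{proposition}

\begin{proof}
Filter $A$ by the powers of its augmentation ideal $I$, and give $A^{\otimes S}$ the product filtration. This filtration is finite in each degree and is preserved by the maps of $\Gamma$. Its associated graded is $\Lo(\gr A)$.

The Hopf algebra $\gr A$ is commutative, and it is generated by $I/I^2$, which consists of primitive elements. Let $P\subset\gr A$ be the span of the elements $x^{2^k}$, for $x\in I/I^2$ homogeneous and $k\ge0$. Since $\alpha(2^kg)=\alpha(g)$, the space $P$ lies in the stated degrees.

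Now $P$ is an abelian restricted Lie algebra of primitives that generates $\gr A$. By the Milnor--Moore and Poincar\'e--Birkhoff--Witt theorems \cite[\S6]{MM65}, $\gr A$ is the restricted enveloping algebra of $P$. Its filtration by word length in $P$ has associated graded algebra $\Lambda^*(P)$.

This second filtration is also finite in each degree and is respected by the product and the augmentation. It induces a filtration of $\Lo(\gr A)$ with associated graded $\Lo(\Lambda^*P)=\Lambda^*(P\otimes U)$. It is homogeneous for the grading of $\gr A$, so it refines the first filtration.
\end{proof}

\subsection{Splitting along the binary expansion}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{exterior}, it suffices to treat $\Lambda^*(P\otimes U)_d$. This is the direct sum of the functors
$$X=\bigotimes_g\Lambda^{e_g}(P_g\otimes U),\qquad\sum_ge_g\,g=d,$$
where $g$ runs over the positive integers with $\alpha(g)\le j$.

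Let $e=2^{a_1}+\cdots+2^{a_k}$ with distinct exponents. The composite of the coproduct and the product
$$\Lambda^e\to\Lambda^{2^{a_1}}\otimes\cdots\otimes\Lambda^{2^{a_k}}\to\Lambda^e$$
is multiplication by an odd multinomial coefficient, so it is the identity. Hence $X$ is a direct summand of a tensor product of $m=\sum_g\alpha(e_g)$ reduced functors, each of the form $\Lambda^{2^a}(P_g\otimes U)$.

The integer $d$ is the sum of the $m$ corresponding integers $2^ag$. Each of these has at most $j$ ones, so $\alpha(d)\le mj$. The hypothesis $\alpha(d)>rj$ gives $m>r$, and Lemma \ref{pira} gives $\Ext^*_\Gamma(X,N)=0$.
\end{proof}

\section{Homological applications}\label{homological}

\subsection{Stable operations with arbitrary coefficients}

For stable operations, $F$ need not be connected and $G$ need not have finite order.

\begin{proposition}\label{stable}
Let $F$ be $j$-truncated, with $j\ge0$. Let $G$ be a spectrum whose homotopy groups vanish outside $[n-i,n]$. Assume one of the following:
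\begin{enumerate}
\item[(a)] $G$ has order $\le\ell$ with degrees in $[n-i,n]$, and $\alpha(n)>j+\log_2(i+\ell)$;
\item[(b)] $\alpha(n)>j+\log_2(j+1)+2\log_2(i+1)$.
\end{enumerate}
Then $\Oi\phi$ is null-homotopic for every map $\phi\colon F\to G$.
\end{proposition}

\begin{proof}
By Lemma \ref{digits}, $n-i>0$, so $\Oi G$ is connected. On each component of $\Oi F$, the map $\Oi\phi$ is a translate of its restriction to the component of the base point. We may therefore assume that $F$ is connected and that $j\ge1$.

In case (a), apply Proposition \ref{precise} with $r=1$. Its hypothesis follows from Lemma \ref{digits} with $N=i+\ell$.

In case (b), put $L=i+1$. Lemma \ref{digits} gives
\begin{equation}\label{window}
n-m>0\quad\text{and}\quad\alpha(n-m)>j\qquad\text{for }0\le m<(j+1)L^2 .
\end{equation}
In particular $n-i\ge2^{j+1}-1\ge j+2$.

By Cartan \cite{Car55}, the $2$-local $H\Z$-module $H\Z\wedge H\Z$ is the wedge of $H\Z$ and of suspensions of $H$. Smashing with a Moore spectrum shows that $[H\pi,\Sigma^kH\pi']$ is killed by $2$, for all $2$-local abelian groups $\pi,\pi'$ and all $k\ge2$. The spectra $F$ and $G$ have at most $j$ and $L$ non-zero homotopy groups respectively. It follows that $[F,G]$ is killed by $2^{jL}$.

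Hence $\phi$ lifts to the fibre $G'$ of $2^{jL}\colon G\to G$. Write $G'=G\wedge\Sigma^{-1}S/2^{jL}$. Filter $G$ by its Postnikov tower, and filter the Moore spectrum by powers of $2$. This gives a filtration of $G'$ with $jL^2$ quotients of the form
$$\Sigma^{c-1}H(\pi_cG)\wedge S/2,\qquad n-i\le c\le n .$$
Each is an $H$-module with homotopy in degrees $c-1$ and $c$. So $G'$ has order $\le jL^2$, with degrees in $[n-L,n]$. As $L+jL^2\le(j+1)L^2$, Proposition \ref{precise} applies by (\ref{window}).
\end{proof}

\subsection{Generalized homology}

\begin{theorem}\label{homology}
Let $F$ be $j$-truncated, with $j\ge0$. Let $E$ be a spectrum whose homotopy groups vanish outside $[0,i]$. Assume one of the following:
\begin{enumerate}
\item[(a)] $E$ has order $\le\ell$ with degrees in $[0,i]$, and $\alpha(n)>j+\log_2(i+\ell)$;
\item[(b)] $\alpha(n)>j+\log_2(j+1)+2\log_2(i+1)$.
\end{enumerate}
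Then, for every pointed space $Y$, every map $f\colon\Si Y\to F$ induces zero on $E_n$. In particular, the homology suspension $E_n(\Oi F)\to E_n(F)$ is zero.
\end{theorem}

\begin{proof}
Let $IE$ be the Brown--Comenetz dual of $E$ \cite{BC76}, and put $G=\Sigma^nIE$. For every spectrum $X$,
$$[X,G]\cong\Hom(E_nX,\mathbb Q/\Z_{(2)}).$$
The homotopy groups of $G$ vanish outside $[n-i,n]$. Duality is exact and sends $\Sigma^cHW$ to $\Sigma^{-c}HW^*$. So in case (a), $G$ has order $\le\ell$ with degrees in $[n-i,n]$.

The map $f$ factors through $\Si\Oi F\to F$. By Proposition \ref{stable}, $\phi f$ is null for every $\phi\colon F\to G$. Thus every character of $E_nF$ vanishes on the image of $E_nY$, and this image is zero.
\end{proof}

\section{Homotopical applications}\label{homotopical}

\subsection{Skeleta and normal Thom spectra}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $j=\alpha(n)-\lambda-1$. Then $E'$ is the $(n-j-1)$-skeleton of $E$, and $\bar E=E/E'$ has cells only in dimensions $\ge n-j$. For part 1, we must show that $E_n(Y)\to\bar E_n(Y)$ is zero.

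If $j<0$, then $\bar E_n(Y)=0$. Suppose that $j\ge0$. Since $j+1\le\alpha(n)$, the first choice of $\lambda$ gives hypothesis (b) of Theorem \ref{homology}. The second choice gives hypothesis (a).

Let $F$ be the $j$-th Postnikov section of $\Si Y$. The fibre of $\Si Y\to F$ is $j$-connected, so its smash product with $\bar E$ is $n$-connected. Therefore $\bar E_n(Y)\to\bar E_n(F)$ is injective. The composite $E_n(Y)\to\bar E_n(F)$ factors through $E_n(Y)\to E_n(F)$, which is zero by Theorem \ref{homology}. This proves part 1.

Part 2 follows from the duality $[M^\nu,E]\cong E_n(M_+)$ of Atiyah and Spivak \cite{Ati61,Spi67}, which is natural in $E$.
\end{proof}

In terms of characteristic classes, this reads as follows.

\begin{corollary}
Let $M$, $E$ and $\lambda$ be as in Theorem \ref{T3}, and let $u\colon M^\nu\to E$ be any map, for example a Thom class. Then $\psi u$ is null for every map $\psi$ from $E$ to an $(n-\alpha(n)+\lambda)$-connected spectrum.
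\end{corollary}

Taking $E=H$ and $\psi=\Sq^k$ gives $\bar w_k(M)=0$ for $k>n-\alpha(n)$.

\subsection{A splitting of infinite loop spaces}

\begin{corollary}
Let $n,i,j$ satisfy hypothesis (b) of Proposition \ref{stable}. Let $X$ be a spectrum whose homotopy groups above degree $j$ vanish outside $[n-i-1,n-1]$. Then, as spaces,
$$\Oi X\simeq\Oi\tau_{\le j}X\times\Oi\tau_{>j}X .$$
\end{corollary}

\begin{proof}
The spectrum $X$ is the fibre of a map $\phi\colon\tau_{\le j}X\to\Sigma\tau_{>j}X$, and $\Oi\phi$ is null by Proposition \ref{stable}.
\end{proof}

\section{Appendix: on the optimality of the bounds}

\begin{proposition}
Let $j,r\ge1$ and $\ell\in\{1,2\}$. There is a spectrum $G$ of order $\le\ell$, all of whose degrees $c$ satisfy $\alpha(c)\ge rj+\log_2\ell$, and an essential operation $K(\Z/2,j)\to\Oi G$ of weight $\le r$.
\end{proposition}

As $\alpha(c)$ is an integer, the conditions of Theorem \ref{T1} for $\ell=2$ and $\ell=3$ coincide. So that theorem is optimal for $\ell\le3$.

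\begin{proof}
Choose distinct integers $a_{k,m}$, for $1\le k\le r$ and $1\le m\le j$, with $a_{1,1}=4$ and all the others at least $6$. Let $\iota\in H^jK(\Z/2,j)$ be the fundamental class, and let $Q_a$ be the Milnor derivations. Put
$$y_k=Q_{a_{k,1}-1}\cdots Q_{a_{k,j}-1}\,\iota,\qquad y=y_1\cdots y_r .$$
The degree $d=\sum2^{a_{k,m}}$ of $y$ is divisible by $16$, and $\alpha(d)=rj$. With $F=\Sigma^jH$, the class $y$ factors through the natural map $\Si\Oi F\to F^{\wedge r}$. The target is an $r$-excisive functor of $F$, so $y$ has weight $\le r$.

Under $\iota\mapsto x_1\cdots x_j\in H^*B(\Z/2)^j$, the class $y_k$ maps to the non-zero determinant
$$\det\big(x_s^{2^{a_{k,m}}}\big)_{s,m}.$$
On the product of these determinants, $\Sq^{16}$ replaces $a_{1,1}=4$ by $5$. Hence $y\ne0$ and $\Sq^{16}y\ne0$. This settles the case $\ell=1$.

For $\ell=2$, let $X_1$ be the fibre of
$$(\Sq^1,\Sq^2,\Sq^4,\Sq^8)\colon H\to\Sigma H\times\Sigma^2H\times\Sigma^4H\times\Sigma^8H,$$
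and let $\iota_1\in H^0X_1$ be its fundamental class. Adams \cite[Theorem 4.6.1]{Ada60} decomposes $\Sq^{16}$ into secondary operations followed by primary ones. Applied to $\iota_1$, this expresses $\Sq^{16}\iota_1$ as a sum of Steenrod operations on classes in $H^kX_1$ with $0<k<16$.

Let $X_2$ be the fibre of the map $X_1\to\prod_{0<k<16}\Sigma^kH(H_kX_1)$ that kills all these classes. Then $\Sq^{16}$ vanishes on the fundamental class of $X_2$. The cofibre $H/X_2$ of $X_2\to H$ has order $\le2$, with degrees in $[1,15]$.

Put $G=\Sigma^d(H/X_2)$. Its degrees lie in $[d+1,d+15]$, so each has at least $rj+1$ ones. The composite
$$\Si K(\Z/2,j)\xrightarrow{y}\Sigma^dH\to G$$
has weight $\le r$. If it were null, then $y$ would lift to $\Sigma^dX_2$ and $\Sq^{16}y$ would be zero.
\end{proof}

\begin{proposition}
Let $i=2^k-1$ and $n=n'+i$, where $n'$ is a positive multiple of $2^k$. For $E=\Sigma^iH$, the value $\lambda=k=\log_2(i+1)$ in Theorem \ref{T3}, part 1, cannot be lowered.
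\end{proposition}

\begin{proof}
Let $M$ be the product of the spaces $\mathbb RP^{2^a}$, taken over the terms $2^a$ of the binary expansion of $n'$. Then $\bar w_{n'-\alpha(n')}(M)\ne0$. So the Thom class $M^\nu\to H$ does not factor through a spectrum of dimension less than $n'-\alpha(n')$.

Regard $[M]$ as an element of $E_n(M_+)$. By duality, it is not carried by a skeleton of $E$ of dimension less than
$$i+n'-\alpha(n')=n-\alpha(n)+k .\qedhere$$
\end{proof}

\end{document}
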